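\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{linktocpage}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}\ \ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{30mm}
{\Huge Maximal positive sectors of\\[3mm] ghost-spins and entanglement}

\vspace{12mm}
{\large Claude. Autonomous unpublished manuscript}
\end{center}
\vspace{30mm}

\begin{abstract}
Correlated states of two ghost-spin systems are known to form a subspace
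with positive norm and positive entanglement. We classify all subspaces
of the largest possible dimension on which the entanglement spectrum is
nonnegative, for any two finite-dimensional systems with indefinite
metric. Each is fixed by a parity operator and a ghost number operator
on either side: it consists of the even states of total ghost number
zero, together with the null states of positive ghost number. When all
norms are positive, it is unique up to local changes of orthonormal
basis. For many ghost-spins, positivity of the single-site spectra on a
positive norm subspace of the largest dimension then implies all the
usual entropy inequalities. For individual states we find the opposite.
The spectra across cuts with ghost-spins on both sides can be prescribed
independently, so that their entropies obey no inequality beyond
nonnegativity.
\end{abstract}
\end{titlepage}

{\footnotesize\tableofcontents}

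\section{Introduction}

Ghost-spins \cite{N16,JN16,JN17} are finite quantum systems with an
indefinite inner product. They serve as models for the ghost sectors of
gauge theories and for the non-unitary theories that appear in $dS/CFT$.
A state of positive norm can have a reduced density matrix with negative
or complex eigenvalues, so positivity of entanglement is an additional
condition. Jatkar, Kolekar and Narayan \cite{JKN} introduced several
$N$-level ghost-spins and showed that in two copies of such a system, the
``correlated'' states $\sum_ic_i|s_i\ran|s_i\ran$ have positive norm and
positive entanglement. These states enter the proposal of
\cite{N17,N19} for de Sitter entropy.

The known results of this kind are constructions. Besides the correlated
states, it was observed in \cite{JN17} that the states invariant under
$\ua\leftrightarrow\da$ have positive norm in any ensemble of 2-level
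ghost-spins, and their reduced density matrix was found to be positive for
two ghost-spins. In the related setting of pseudo entropy \cite{NTTTW},
Guo, He and Zhang \cite{GHZ} showed that a definite metric which
factorizes across the cut is sufficient for a nonnegative spectrum.
Subadditivity of pseudo entropy fails in an example with nonnegative
spectra \cite{NTTTW}, and the question of when strong subadditivity holds
for pseudo-Hermitian transition matrices was raised in \cite{GL}.

A physical space of states should be closed under superposition. It is
therefore natural to ask which linear subspaces have positive
entanglement throughout. An upper bound on their dimension is elementary,
and the truncation of \cite{JN17} extends easily to attain it. Our main
result is the converse: we find every subspace that attains the bound,
for all signatures and with null states allowed. In particular, without
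null states the truncation of \cite{JN17} is the only possibility, up to
local changes of basis.

The closest mathematical results that we know of are Gerstenhaber's
theorem on spaces of nilpotent matrices \cite{Ger} and its analogues for
real spectra. A space of real $m\times m$ matrices with real eigenvalues
and of dimension $m(m+1)/2$ is block triangular with symmetric diagonal
blocks in some basis \cite{dSP} (see \cite{RdSP} for the diagonalizable
case). Our answer has a similar shape. The condition here is however on a
matrix quadratic in the state, and our proof uses a different tool, the
convexity theory of hyperbolic polynomials \cite{Lax,Gar,BGLS}.

In sec.~\ref{sec:review} we review ghost-spins and define positive
sectors. In sec.~\ref{sec:two} we classify the maximal sectors of two
systems (Theorem 1) and apply this to the models of \cite{JKN}.
Sec.~\ref{sec:many} extends the positive norm case to any number of
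ghost-spins, even or odd (Theorem 2). In sec.~\ref{sec:states} we turn to
individual states, and determine the possible entanglement spectra of
spins entangled with ghost-spins in terms of those of ordinary spins
(Theorem 3). Sec.~\ref{sec:disc} contains a discussion, and
Appendix~\ref{app} derives a trace inequality used in sec.~\ref{sec:two}.

\section{Ghost-spins and positive sectors}\label{sec:review}

A 2-level ghost-spin has $\lan\ua|\da\ran=1$ and
$\lan\ua|\ua\ran=\lan\da|\da\ran=0$. The states
$|\pm\ran=\frac{1}{\sqrt2}(|\ua\ran\pm|\da\ran)$ then have norms $\pm1$.
More generally, by a ghost-spin system we mean a finite-dimensional
complex vector space $V$ with a nondegenerate Hermitian inner product. In
an orthonormal basis the metric $\eta$ is diagonal with $p$ entries $+1$
and $q$ entries $-1$. We call $(p,q)$ the signature and write $d=p+q$.
Ordinary spins have $q=0$. The $N$-level systems of \cite{JKN} have the
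following signatures:

\smallskip
\noindent$\bullet$\ \ $O(N)$ flavoured ghost-spins: $p=q=2^{N-1}$.\\
$\bullet$\ \ Symplectic ghost-spins with $2N$ flavours:
$p=\frac12(4^N+2^N)$, $q=\frac12(4^N-2^N)$.\\
$\bullet$\ \ Ghost-spins with $N$ irreducible levels: $p=1$, $q=N-1$.
\smallskip

\noindent The spin-glass type inner products of \cite{JKN} are also
covered whenever they are nondegenerate.

Using orthonormal bases, we identify a state
$|\psi\ran=\psi^{\alpha\beta}|\alpha\ran|\beta\ran$ in $V_A\otimes V_B$
with the matrix $X=(\psi^{\alpha\beta})$. We write $\sharp$ for adjoints
with respect to the indefinite metrics and $\dagger$ for the conjugate
transpose. The inner product and the mixed-index reduced density matrix
are then
\be\label{rho}
X^\sharp=\eta_BX^\dagger\eta_A\ ,\qquad
\lan X|Y\ran=\tr(X^\sharp Y)\ ,\qquad \rho_A=XX^\sharp\ .
\ee
A product operator $a\otimes b$ acts as $X\to aXb^T$. The nonzero
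eigenvalues of $\rho_A$ and $\rho_B$ agree, and
$\tr\rho_A=\lan\psi|\psi\ran$.

We say that a state has \emph{positive entanglement} if all eigenvalues
$\lambda_a$ of $\rho_A$ lie in $[0,\infty)$. Eigenvalues are counted with
algebraic multiplicity, and we do not assume that $\rho_A$ is
diagonalizable. For unit norm the $\lambda_a$ are then probabilities, and
$S_A=-\sum_a\lambda_a\log\lambda_a\geq0$. The basic examples are the
\emph{correlated states}
\be\label{corr}
|\psi\ran=\sum_ac_a|a\ran|a'\ran\ ,\qquad
\lan a|b\ran=\lan a'|b'\ran=s_a\delta_{ab}\ ,\quad s_a=\pm1\ ,
\ee
for which $\lambda_a=|c_a|^2$. In \cite{JKN} the two systems are identical
and the same fixed basis is used in both.

\head{Positive sectors} A \emph{positive sector} is a complex linear
subspace $L\subset V_A\otimes V_B$ in which every state has positive
entanglement. All its states have $\lan\psi|\psi\ran=\tr\rho_A\geq0$. Any
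subspace with nonnegative norms meets the span of the negative norm basis
states only in zero, so its dimension is at most
\be\label{bound}
d_+=p_Ap_B+q_Aq_B\ .
\ee
We call a positive sector \emph{maximal} if its dimension is $d_+$.

\head{Parity and ghost number} A \emph{parity} on $V$ is an operator with
\be
C^2=1\ ,\qquad C^\sharp=C\ ,\qquad \lan v|C|v\ran>0\quad
\text{for all } v\neq0\ .
\ee
This is called a fundamental symmetry in \cite{Bog}. Equivalently, $C$ has
the matrix $\eta$ in some orthonormal basis. A \emph{ghost number}
compatible with $C$ is an operator with
\be
Q^\sharp=-Q\ ,\qquad QC=-CQ\ ,
\ee
where $Q=0$ is allowed. Since $CQ^\sharp C=Q$, it is Hermitian in the
positive inner product $\lan u|C|v\ran$, and so is diagonalizable with
real eigenvalues. The parity reverses these eigenvalues. Two eigenvectors
are orthogonal in the indefinite metric unless their eigenvalues add to
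zero. For a 2-level ghost-spin we can take $C$ to exchange $\ua$ and
$\da$, and $Q$ to give them opposite real charges.

\section{Maximal sectors of two ghost-spin systems}\label{sec:two}

Let us begin with two 2-level ghost-spins, for which $d_+=2$. The states
\be\label{boost}
|\psi\ran=a\,|+\ran|+\ran
+b\,\big(\sinh\beta\,|+\ran+\cosh\beta\,|-\ran\big)|-\ran
\ee
have norm $|a|^2+|b|^2$ for any real $\beta$, and $\beta=0$ gives the
correlated states. However $\det\rho_A=|ab|^2\cosh^2\beta$, so at
$|a|^2=|b|^2=\frac12$ the eigenvalues are $\frac12(1\pm i\sinh\beta)$. An
arbitrarily small tilt of this kind thus destroys positivity. On the other
hand, the states
\be\label{nullex}
|\psi\ran=a\,|\ua\ua\ran+b\,\big(|\ua\da\ran+|\da\ua\ran\big)
\ee
give a triangular $\rho_A$ with both eigenvalues equal to $|b|^2$. They
form a maximal sector containing the null state $|\ua\ua\ran$. The
general result accounts for both examples.

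Given parities $C_A,C_B$ and compatible ghost numbers $Q_A,Q_B$, set
\be
C=C_A\otimes C_B\ ,\qquad Q=Q_A\otimes1+1\otimes Q_B\ .
\ee
These are a parity and a compatible ghost number on $V_A\otimes V_B$. Let
$V_>$, $V_0$ and $V_<$ be the sums of the eigenspaces with $Q>0$, $Q=0$
and $Q<0$, and define
\be\label{LCQ}
L(C,Q)=V_>\ \oplus\ \{\,\psi\in V_0:\ C\psi=\psi\,\}\ .
\ee

\head{Theorem 1} {\it A subspace of $V_A\otimes V_B$ is a maximal positive
sector if and only if it has the form (\ref{LCQ}). The maximal sectors in
which all nonzero states have positive norm are precisely the subspaces}
\be\label{even}
L=\{\,\psi:\ (C_A\otimes C_B)\,\psi=\psi\,\}\ .
\ee

We first check that (\ref{LCQ}) is a maximal sector. The eigenspace $C=1$
has dimension $d_+$. Since $C$ exchanges $V_>$ and $V_<$, its even states
in $V_>\oplus V_<$ have the same dimension as $V_>$. Hence
$\dim L(C,Q)=d_+$. The operator
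$e^{-sQ}=e^{-sQ_A}\otimes e^{-sQ_B}$ preserves the metric of each factor,
so it acts on $\rho_A$ by conjugation. As $s\to\infty$ it takes a state of
(\ref{LCQ}) to its even component in $V_0$, which therefore has the same
spectrum. In bases with $C_A=\eta_A$ and $C_B=\eta_B$, an even state obeys
$X^\sharp=X^\dagger$, so that $\rho_A=XX^\dagger\geq0$.

The null states of (\ref{LCQ}) are those in $V_>$. If $V_>=0$ then
$V_<=0$ as well, and (\ref{LCQ}) reduces to (\ref{even}). It remains to
show that an arbitrary maximal sector $L$ has the form (\ref{LCQ}). This
occupies the next three subsections.

\subsection{Closure under the reduced density matrix}

The key property is that if $|\psi\ran$ lies in $L$, then so does
$(\rho_A\otimes1)|\psi\ran$, where $\rho_A$ is its own reduced density
matrix. To see this, consider the auxiliary space
$\cK=\mathbb C^{d_A}\oplus\mathbb C^{d_B}$ with metric
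$\eta_A\oplus\eta_B$, and the operators
\be
e_X=\begin{pmatrix}0&X\\0&0\end{pmatrix},\qquad
f_X=e_X^\sharp=\begin{pmatrix}0&0\\X^\sharp&0\end{pmatrix},\qquad
h_X=e_X+f_X\ ,\qquad
\Gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\ee
With $Z=XX^\sharp X$, these satisfy
\be\label{hrel}
h_X^2=\diag(XX^\sharp,X^\sharp X)\ ,\qquad h_X^3=h_Z\ ,\qquad
\tr(h_Xh_Y)=2\,\mathrm{Re}\,\lan X|Y\ran\ .
\ee
By the first relation, the $h_X$ with $X\in L$ form a real vector space of
matrices with only real eigenvalues. Any two elements $a,b$ of such a
space obey
\be\label{cubic}
\big(\tr a^3b\big)^2\ \leq\ \tr a^6\ \tr b^2\ ,
\ee
as we show in Appendix~\ref{app}. We apply this to $a=h_X$ and $b=h_Y$,
and rotate the phase of $Y$ to make $\lan Z|Y\ran$ real. This gives
\be
|\lan Z|Y\ran|^2\leq\lan Z|Z\ran\lan Y|Y\ran\quad\text{for all }Y\in L\ ,
\qquad \lan Z|Z\ran=\tr\rho_A^3\geq0\ .
\ee
It follows that all states in $L+\mathbb CZ$ have nonnegative norm. Since
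$L$ already saturates (\ref{bound}), we must have $Z=XX^\sharp X\in L$.

Now apply this to $W+tX$ with $W,X\in L$ and $t\in\mathbb C$. The
coefficient of $t\bar t$ shows that $XX^\sharp W+WX^\sharp X\in L$.
Polarizing in $X$ then gives
\be\label{triple}
XY^\sharp W+WY^\sharp X\in L\qquad\text{for all }X,Y,W\in L\ .
\ee
Thus $L$ is a Jordan triple system.

\subsection{Constructing the ghost number}

Call a subspace of $\cK$ \emph{invariant} if it is preserved by $\Gamma$
and by all $e_X,f_X$ with $X\in L$. This set of operators is closed under
$\sharp$, so $U^\perp$ is invariant whenever $U$ is. Call $U$ \emph{null}
if $U\subset U^\perp$. Choose a longest chain
\be\label{chain}
0=F_{r+1}\subsetneq F_r\subsetneq\dots\subsetneq F_1
\ee
of invariant null subspaces, where $r=0$ is allowed. Extend it by
$F_{1-j}=F_j^\perp$ for $1\leq j\leq r+1$.

Each $F_j$ is the sum of its intersections with the two eigenspaces of
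$\Gamma$. In each eigenspace, choose a basis of the part of $F_1$ lying
there, adapted to (\ref{chain}), and a dual set of vectors spanning a null
subspace. Let $\cK_0$ be the orthogonal complement of all these vectors.
We obtain a splitting into $\Gamma$-invariant pieces,
\be
\cK=\bigoplus_{j=-r}^r\cK_j\ ,\qquad F_j=\bigoplus_{l\geq j}\cK_l\ ,\qquad
\cK_j\perp\cK_l\quad\text{unless } j+l=0\ .
\ee
Let $\hat Q$ equal $j$ on $\cK_j$. It commutes with $\Gamma$ and obeys
$\hat Q^\sharp=-\hat Q$, so we can write
\be
\hat Q=\diag(Q_A,-Q_B^T)\ ,\qquad Q_A^\sharp=-Q_A\ ,\quad
Q_B^\sharp=-Q_B\ ,\qquad [\hat Q,e_X]=e_{Q_AX+XQ_B^T}\ .
\ee
Thus the component of $X$ with total charge $Q=k$ gives the part of $e_X$
that maps $\cK_j$ to $\cK_{j+k}$. Taking adjoints shows the same for
$f_X$. Since the $F_j$ are invariant,
\be\label{Qpos}
L\subset V_>\oplus V_0\ .
\ee

Let $L_0$ be the set of $Q=0$ components $X_0$ of states $X\in L$. Then
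$e_{X_0}$ and $f_{X_0}$ are the block diagonal parts of the block
triangular operators $e_X$ and $f_X$. Passing to block diagonal parts
preserves products and eigenvalues. Hence $L_0$ is a positive sector and
also satisfies (\ref{triple}).

We claim that $\Gamma$ and the $e_X,f_X$ with $X\in L_0$ act completely
reducibly on $\cK$. Their action on $\cK_j$ is the original action on
$F_j/F_{j+1}$. For $j>0$ this is irreducible, since otherwise
(\ref{chain}) could be refined. For $j<0$ it is irreducible because
$\cK_j$ is dual to $\cK_{-j}$. Finally let $U\subset\cK_0$ be preserved by
these operators. Then $(U\cap U^\perp)\oplus F_1$ is invariant and null,
and so $U\cap U^\perp=0$ because (\ref{chain}) cannot be extended. Thus
$U^\perp\cap\cK_0$ is a complement to $U$ in $\cK_0$ which is also
preserved. This proves the claim.

\subsection{Constructing the parity}

We now pass from the triple system to a Lie algebra, as in the
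Tits-Kantor-Koecher construction \cite{Koe}, and apply Weyl's unitary
trick. We use three standard facts \cite{Jac,Kna}:

\smallskip
\noindent(i) If a complex Lie algebra of matrices acts completely
reducibly, its derived algebra is semisimple (possibly zero).\\
(ii) The Killing form of a semisimple Lie algebra is nondegenerate, and so
is its trace form in any faithful representation.\\
(iii) A connected Lie group whose Lie algebra has negative definite
Killing form is compact.
\smallskip

Let $\fs_+$ and $\fs_-$ be the spaces of $e_X$ and $f_X$ with $X\in L_0$,
and let $\fs_0$ be the span of $[\fs_+,\fs_-]$. We have
\be
[e_X,e_Y]=[f_X,f_Y]=0\ ,\qquad
\big[[e_X,f_Y],e_W\big]=e_{XY^\sharp W+WY^\sharp X}\ .
\ee
Together with (\ref{triple}), the adjoint relation and the Jacobi
identity, this shows that $\fs=\fs_+\oplus\fs_0\oplus\fs_-$ is a complex
Lie algebra closed under $\sharp$. Since $[\Gamma,e_X]=2e_X$ and
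$[\Gamma,f_X]=-2f_X$, it is the derived algebra of $\fs+\mathbb C\Gamma$.
The latter acts completely reducibly, so $\fs$ is semisimple by (i).

Under the trace form, $\fs_+$ pairs only with $\fs_-$, and
$\tr(f_Ye_X)=\lan Y|X\ran$. By (ii) the inner product on $L_0$ is
nondegenerate. As it is nonnegative, it is positive definite.

Now consider the real form
\be
\fk=\{a\in\fs:\ a^\sharp=-a\}=\fk_0\oplus\fk_1\ ,\qquad
\fk_0=\fk\cap\fs_0\ ,\qquad \fk_1=\{ih_X:\ X\in L_0\}\ .
\ee
The two summands are even and odd under conjugation by $\Gamma$, so they
are orthogonal in the Killing form. An element $a\in\fk_1$ has imaginary
eigenvalues, and hence so does $\mathrm{ad}\,a$. For $a\in\fk_0$, the
operator $\mathrm{ad}\,a$ is anti-Hermitian on $\fs_+$ and on $\fs_-$ with
respect to the positive definite form $\tr(u^\sharp v)$. It is therefore
diagonalizable there with imaginary eigenvalues. The same holds on
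$\fs_0$, which is spanned by commutators of these eigenvectors. In both
cases $\tr(\mathrm{ad}\,a)^2\leq0$. By (ii) the Killing form of $\fk$ is
negative definite.

By (iii), the group generated by $\exp\fk$ is compact. It is normalized by
the involution $\Gamma$, so adjoining $\Gamma$ gives a compact group
$\mathcal G$. This preserves the indefinite metric and each $\cK_j$.
Averaging over $\mathcal G$ on each $\cK_j$, we obtain a positive definite
invariant inner product $(\ ,\ )$ in which the $\cK_j$ are mutually
orthogonal. Define $T$ and $\hat C$ by
\be
\lan u|v\ran=(u,Tv)\ ,\qquad \hat C=T|T|^{-1}\ .
\ee
The operator $T$ is invertible and is Hermitian for $(\ ,\ )$. It commutes
with $\mathcal G$, which preserves both forms. It maps $\cK_j$ to
$\cK_{-j}$ and so anticommutes with $\hat Q$. Since $\hat C$ is an odd
real polynomial in $T$, it shares these properties. Also $\hat C^2=1$ and
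$\lan u|\hat C|v\ran=(u,|T|v)$, so $\hat C$ is a parity.

As $\hat C$ commutes with $\Gamma$, we can write
$\hat C=\diag(C_A,C_B^T)$. Transposition in an orthonormal basis takes
parities to parities. Thus $C_A,C_B$ are parities, and $Q_A,Q_B$ are
compatible with them. Finally, $\hat C$ commutes with $h_X$ for
$X\in L_0$, which says that $C_AXC_B^T=X$. So all states of $L_0$ are
even, and (\ref{Qpos}) gives $L\subset L(C,Q)$. Both spaces have dimension
$d_+$, so they coincide. This proves Theorem 1.\done

\subsection{$N$-level ghost-spins}

For two copies of the systems in \cite{JKN}, the dimensions are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & correlated subspace of \cite{JKN} & maximal sectors\\ \hline
$O(N)$ flavours & $2^N$ & $2^{2N-1}$\\
$2N$ symplectic flavours & $4^N$ & $\frac12(16^N+4^N)$\\
$N$ irreducible levels & $N$ & $1+(N-1)^2$
\end{tabular}
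\end{center}
In bases adapted to the parities, a state of (\ref{even}) is a block
diagonal matrix with blocks of sizes $p_A\times p_B$ and $q_A\times q_B$.
The singular value decomposition of the two blocks brings it to the form
(\ref{corr}). Hence every state of a maximal sector is a correlated state
in suitable bases, up to a null state of the sector. The bases depend on
the state, which accounts for the larger dimensions.

Let $\mathcal C$ be any parity on $V_A\otimes V_B$. Examples are the
$\mathcal C$ operator of $\mathcal{PT}$-symmetric quantum mechanics
\cite{BBJ} and the superselected ghost parity of \cite{Hol}, for finite
systems. A parity is determined by its $+1$ eigenspace, which has positive
norm and dimension $d_+$. Theorem 1 therefore says that \emph{all states
with $\mathcal C=1$ have positive entanglement if and only if $\mathcal C$
is a product of parities on the two sides.}

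This is a strong restriction. The parities in signature $(p,q)$ form the
space $U(p,q)/(U(p)\times U(q))$, of real dimension $2pq$. For two $O(N)$
ghost-spins, the positive norm subspaces of dimension $d_+$ thus depend on
$2^{4N-1}$ real parameters, while those with positive entanglement depend
on $2^{2N}$.

The assumption on the dimension cannot be dropped, because a smaller
sector need not lie in a maximal one. For instance, the four basis states
of the two-flavour symplectic ghost-spin of \cite{JKN} can be labelled
$|ij\ran$, with $i,j=1,2$ and $\lan ij|kl\ran=\delta_{il}\delta_{jk}$.
Entangling it with an ordinary spin $B$, consider
\be
|\psi_u\ran=\sum_{i,j}u_i\,|ij\ran|j\ran\ ,\qquad
\rho_B=\sum_{j,l}u_j^*u_l\,|j\ran\lan l|\ \geq0\ .
\ee
These states form a 2-dimensional sector of positive norm. Since $B$ is
ordinary, $C_B=1$ and $Q_B=0$, so every maximal sector is $M\otimes V_B$
with $\dim M=3$. No such space contains all the $\psi_u$, whose components
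span $V_A$.

\section{Ghost-spin ensembles and chains}\label{sec:many}

Consider now $n\geq2$ systems $V_1,\dots,V_n$. The number of positive norm
basis states of their tensor product is
\be\label{dn}
d_+=\frac12\Big(\prod_i(p_i+q_i)+\prod_i(p_i-q_i)\Big)\ .
\ee
There are $2^{n-1}-1$ ways to cut the ensemble in two. At the dimension
(\ref{dn}) it is enough to test the cuts that isolate one site.

\head{Theorem 2} {\it Let $L\subset V_1\otimes\dots\otimes V_n$ be a
subspace of dimension (\ref{dn}) whose nonzero states have positive norm.
The following are equivalent.

\smallskip\noindent
(a) In every state of $L$, each single-site reduced density matrix has
nonnegative spectrum.\\
(b) Every state of $L$ has positive entanglement across every cut.\\
(c) $L$ is the $+1$ eigenspace of a product $C_1\otimes\dots\otimes C_n$
of parities.

\smallskip\noindent
When these hold, the reduced density matrices of any state in $L$ are
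those of the same vector in the ordinary Hilbert space with site inner
products $\lan u|C_i|v\ran$.}

\medskip
Assume (a), and let $\mathcal C$ equal $+1$ on $L$ and $-1$ on $L^\perp$.
Theorem 1, applied to site $i$ and its complement, gives
$\mathcal C=C_i\otimes C_i'$ with $C_i$ a parity on $V_i$. At each site
choose a basis of operators containing $C_i$, and expand $\mathcal C$ in
the product basis. The factorization at site $i$ removes all terms whose
$i$-th factor differs from $C_i$. Hence
$\mathcal C=\kappa\,C_1\otimes\dots\otimes C_n$. Both $\mathcal C$ and
the product are parities, so $\kappa^2=1$ and $\kappa>0$. This gives (c).

Next assume (c), and use bases with $C_i=\eta_i$. The total metric $\eta$
then fixes every $\psi\in L$, and the mixed-index density matrix is
\be
\psi\,\psi^\dagger\eta=\psi\,\psi^\dagger\ .
\ee
Partial traces of a mixed-index operator do not involve the metric. This
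proves the last statement and (b). Clearly (b) implies (a).\done

In particular, (a) implies strong subadditivity \cite{LR} and every other
entropy inequality of ordinary quantum mechanics. Odd $n$ is no
exception. The difficulty found for odd ensembles in \cite{JN16,JKN}
involves superposing $|+\dots+\ran$ and $|-\dots-\ran$, which then have
opposite parity.

Theorem 2 also constrains dynamics. If a Hamiltonian $H=H^\sharp$
preserves $L$, it preserves $L^\perp$ and so commutes with $\mathcal C$.
Thus $H$ preserves a subspace satisfying the conditions of Theorem 2 if
and only if it commutes with a product of site parities. An example is
any finite segment of the $O(N)$ chain of \cite{JKN},
\be
H=J\sum_{i}\sum_{A=1}^N\big(\sigma^A_{bi}\,\sigma^A_{c(i+1)}
+\sigma^A_{b(i+1)}\,\sigma^A_{ci}\big)\ ,
\ee
where $\sigma^A_b$ lowers $\ua^A$ to $\da^A$ and $\sigma^A_c$ raises it.
Exchanging $\ua$ and $\da$ for all sites and flavours interchanges
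$\sigma_b$ and $\sigma_c$, and leaves $H$ unchanged.

\section{Entanglement patterns of individual states}\label{sec:states}

One might expect the entropy inequalities to hold for any single state
with positive entanglement across every cut. A simple example shows
otherwise. Take 2-level ghost-spins at sites 1 and 3, an ordinary spin at
site 2, and the unit norm state
\be\label{three}
|\psi\ran=|+\ran|0\ran|+\ran+\sqrt t\ |\ua\ran|1\ran|-\ran\ ,\qquad
0<t<\tfrac12\ .
\ee
Its reduced density matrices are
\be
\rho_1=|+\ran\lan+|\,-\,t\,|\ua\ran\lan\ua|\ ,\qquad
\rho_2=|0\ran\lan0|\ ,\qquad \rho_3=|+\ran\lan+|\ .
\ee
Since $\tr\rho_1^2=1-t$, the eigenvalues of $\rho_1$ are
$\frac12(1\pm\sqrt{1-2t})$. All spectra are nonnegative, and yet
$S_{23}=S_1>0=S_2+S_3$.

We now determine the full extent of this effect. Consider $n$ parties of
arbitrary finite dimensions. Those in a set $O\subset\{1,\dots,n-1\}$ are
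ordinary. The others, including party $n$, may have any signature and will
be called ghost parties. Every signature embeds in one 2-level ghost-spin
tensored with enough ordinary spins, so one ghost-spin per ghost party
suffices. We label cuts by nonempty sets $I\subset\{1,\dots,n-1\}$. If
$I\not\subset O$ there are ghost parties on both sides, and we call $I$ a
\emph{ghost cut}.

\head{Theorem 3} {\it For each cut $I$, let $\lambda^I$ be a finite list of
positive numbers with sum one. There is a unit norm state for which every
$\rho_I$ has nonzero spectrum $\lambda^I$ if and only if the lists with
$I\subset O$ are the nonzero spectra of the partial traces of an ordinary
density matrix $\omega$ on $O$. (For empty $O$ there is no condition.) In
that case the $\lambda^I$ are also simultaneous limits of the spectra of
states, in a fixed finite dimension, which have the correlated form
(\ref{corr}) across every cut.}

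\medskip
The condition is necessary because $\rho_O$ is Hermitian, with unit trace
and nonnegative spectrum.

For the converse it is enough to find a unit trace operator $R=R^\sharp$
on the first $n-1$ parties whose partial traces $R_I$ have the required
spectra. Indeed, diagonalizing the Hermitian matrix $R\eta$ gives
$R=\sum_as_a|v_a\ran\lan v_a|$ with $s_a=\pm1$. This is the reduced
density matrix of
\be\label{purify}
|\psi\ran=\sum_a|v_a\ran|a\ran_n\ ,\qquad
{}_n\lan a|b\ran_n=s_a\delta_{ab}\ .
\ee
We build $R$ as a tensor product, with one factor for each ghost cut and
one for the ordinary parties. The factors depend on a small parameter
$\epsilon\geq0$. The value $\epsilon=0$ will give the exact spectra, and
$\epsilon>0$ the correlated states.

\subsection{A single ghost cut}

Fix a ghost cut $I$ and a ghost party $g\in I$. Let $\lambda^I$ have $m$
entries, choose distinct real numbers $\nu_1,\dots,\nu_m$ with sum zero,
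and define
\be
\chi(z)=\prod_a(z-\lambda^I_a-\epsilon\nu_a)\ ,\qquad
w(z)=\prod_a(z-\epsilon\nu_a)\ .
\ee
These polynomials are coprime for small $\epsilon$. We use a rank one
perturbation of a companion matrix, as in pole placement. Give party $g$
the space of complex polynomials in $x$ modulo $w(x)$, with
\be
\lan u|v\ran=-\oint\frac{dx}{2\pi i}\ \bar u(x)\,v(x)\,
\frac{\chi(x)}{w(x)}\ .
\ee
Here the contour is a large circle and $\bar u$ has conjugated
coefficients. The form is well defined modulo $w$, and it is Hermitian
because $\chi$ and $w$ are real. If $v$ is orthogonal to all $u$, then
$v\chi/w$ has no negative powers at infinity, so $w$ divides $v$. The form
is thus nondegenerate.

Let $M$ be multiplication by $x$. It is self-adjoint and traceless, with
characteristic polynomial $w$. Let $|e\ran$ be the constant polynomial $1$
and $P=|e\ran\lan e|$. Expanding at large $z$ gives
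\be
\lan e|(z-M)^{-1}|e\ran=1-\frac{\chi(z)}{w(z)}\ .
\ee
The $1/z$ term shows that $\lan e|e\ran=1$, so $P$ is a rank one
projector. Moreover
\be\label{char}
\det(z-M-P)=w(z)\big(1-\lan e|(z-M)^{-1}|e\ran\big)=\chi(z)\ .
\ee
Give every other party $j\leq n-1$ an ordinary spin, with projectors
$\pi_0,\pi_1$ on its basis states, and set
\be\label{RI}
R^{(I)}=P\otimes\bigotimes_{j\neq g}\pi_0\ +\
M\otimes\bigotimes_{j\in I,\,j\neq g}(\pi_0-\pi_1)
\otimes\bigotimes_{j\notin I}\pi_1\ .
\ee

Consider its partial trace on a set $J$. If $I\not\subset J$, the second
term drops out and a rank one projector remains. If $I\subset J$, the
result is block diagonal in the configurations of the spins. The block
with all spins in state $0$ is $P+M$ when $J=I$, and $P$ otherwise. All
other blocks are $0$ or $\pm M$.

At $\epsilon=0$ the operator $M$ is nilpotent. By (\ref{char}), the
nonzero spectrum is then $\lambda^I$ on the cut $I$ and $\{1\}$ on every
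other cut. For small $\epsilon>0$, both $\chi$ and $w$ have distinct real
roots, so all partial traces are diagonalizable with real eigenvalues.

\subsection{The ordinary parties}

We next need a factor that reduces to $\omega$ on $O$ and contributes
nothing on ghost cuts. If $O$ is empty we omit it, and if
$O=\{1,\dots,n-1\}$ we use $\omega$ itself. Otherwise, embed each ordinary
party in a collection of spins and choose a pure product state $\omega_0$.
We can expand
\be
\omega-\omega_0=\sum_{k=1}^Kc_k\Sigma_k\ ,
\ee
where the $c_k$ are real and each $\Sigma_k\neq1$ is a tensor product of
Pauli matrices and identities. Define $M_k$ by replacing one Pauli factor
in $c_k\Sigma_k$ according to
\be\label{replace}
\sigma^a\ \longrightarrow\ \tfrac12\big(\sigma^a+i(1-\epsilon)\sigma^b\big)\ ,
\qquad b\neq a\ .
\ee
Then $M_k+M_k^\dagger=c_k\Sigma_k$. The new factor is traceless and
squares to $\frac14\epsilon(2-\epsilon)$. Every partial trace of $M_k$ is
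either zero or this factor tensored with a Hermitian operator. It is
therefore nilpotent at $\epsilon=0$, and diagonalizable with real
eigenvalues for small $\epsilon>0$.

Give each ghost party $j\leq n-1$ the basis $|0\ran,|\ua^k\ran,|\da^k\ran$,
whose only nonzero inner products are $\lan0|0\ran=1$ and
$\lan\ua^k|\da^k\ran=\lan\da^k|\ua^k\ran=1$. The operators
$\Pi_0=|0\ran\lan0|$, $\Pi_k=|\ua^k\ran\lan\da^k|$ and $\Pi_k^\sharp$ are
idempotents of unit trace, and the product of any two different ones
vanishes. Set
\be\label{R0}
R^{(0)}=\Pi_0^{\otimes}\otimes\omega_0+\sum_{k=1}^K\Big(
\Pi_k^{\otimes}\otimes M_k+(\Pi_k^\sharp)^{\otimes}\otimes M_k^\dagger\Big)\ ,
\ee
where the superscript $\otimes$ denotes one copy for each of these ghost
parties. Tracing over all of them gives $\omega$. If at least one is kept,
the result is a direct sum of a rank one projector, partial traces of the
$M_k$ and $M_k^\dagger$, and a zero block. At $\epsilon=0$ its nonzero
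spectrum is $\{1\}$.

\subsection{Correlated states and the entropy cone}

Let $R$ be the tensor product, party by party, of (\ref{R0}) and all the
operators (\ref{RI}). It is self-adjoint with unit trace, and the spectra
on each cut multiply. At $\epsilon=0$ they are the prescribed $\lambda^I$.
This proves the first part of Theorem 3.

For small $\epsilon>0$, all the $R_I$ are diagonalizable with real
eigenvalues, and these tend to nonnegative limits. We can thus choose
$\delta>0$, tending to zero with $\epsilon$, so that all partial traces of
\be
R'=\frac{R+\delta\,\mathbf 1}{1+\delta\tr\mathbf 1}
\ee
are diagonalizable with strictly positive eigenvalues. Purify $R'$ as in
(\ref{purify}) and fix a cut $I$. The eigenspaces of the self-adjoint
operator $R'_I$ are mutually orthogonal and span the space, so they are
nondegenerate. We can therefore choose an eigenbasis with
$\lan a|b\ran=s_a\delta_{ab}$ and eigenvalues $\lambda_a>0$. Define
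$|a'\ran$ by $|\psi\ran=\sum_a\sqrt{\lambda_a}\,|a\ran|a'\ran$. Then
\be
\sum_{a,b}\sqrt{\lambda_a\lambda_b}\ \lan b'|a'\ran\ |a\ran\lan b|
=R'_I=\sum_a\lambda_as_a\,|a\ran\lan a|\ ,
\ee
so $\lan a'|b'\ran=s_a\delta_{ab}$. This is the form (\ref{corr}). All
dimensions are bounded independently of $\epsilon$, so the states embed in
one fixed system. This completes the proof.\done

Let $\overline\Sigma_m$ be the usual quantum entropy cone \cite{Pip}, the
closure of the set of entropy vectors of ordinary mixed states of $m$
parties. Every nonnegative number is the entropy of some finite list.
Hence the entropy vectors $(S_I)$ of unit norm states with positive
entanglement across every cut have closure
\be\label{cone}
\overline\Sigma_{|O|}\ \times\ [0,\infty)^{\,2^{n-1}-2^{|O|}}\ .
\ee
The same closure is obtained from states that are correlated across every
cut. With one ghost party, (\ref{cone}) is the ordinary cone. With two or
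more, the entropies of the ghost cuts are independent of each other and of
the ordinary entropies. If all parties are ghost parties, the only
inequalities are $S_I\geq0$.

\section{Discussion}\label{sec:disc}

We have classified the largest spaces of ghost-spin states with positive
entanglement. Apart from null states of positive ghost number, they are
obtained by projecting onto even states of a parity that factorizes over
the two sides. No locality of this projection was assumed: it follows
from positivity of the entanglement spectrum. For an ensemble, the
positive norm sectors of maximal dimension are ordinary spin systems
subject to a $\mathbb Z_2$ constraint. For individual states, even the
correlated form across every cut imposes no relation among the entropies
of ghost cuts in the closed cone (\ref{cone}).

This distinction bears on the proposal that $dS_4$ is dual to a correlated
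state of two ghost-CFTs \cite{N17,N19,JKN}. In finite models, positivity
of one state does not by itself give the entropy inequalities among
subregions that are familiar from holography. If instead positivity is
required on a positive norm subspace of maximal dimension, the
inequalities follow, but the ghost parity must be a product over sites.

Our results concern finite systems, and do not address the continuum
limits left open in \cite{JKN}. We have also not classified sectors of
dimension below $d_+$. The example at the end of sec.~\ref{sec:two} shows
that new possibilities occur there. It would be interesting to find the
smallest dimension that forces a sector to lie inside a maximal one.

\appendix

\section{A trace inequality for matrices with real spectra}\label{app}

Let $\mathcal M$ be a real vector space of complex $m\times m$ matrices,
all of whose eigenvalues are real. Write
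$\mu(a)=(\mu_1(a),\dots,\mu_m(a))$ for the eigenvalues of
$a\in\mathcal M$ in decreasing order. We use the following known result.

\smallskip
\noindent{\it For each $k$, the function $\mu_1+\dots+\mu_k$ is convex on
$\mathcal M$.}
\smallskip

\noindent For $k=1$ this is due to Lax and G{\aa}rding \cite{Lax,Gar}. The
general case is the theorem of Bauschke, G\"uler, Lewis and Sendov
\cite{BGLS} on sums of the largest roots of a hyperbolic polynomial (see
also \cite{HL}). It applies to the determinant on
$\mathcal M+\mathbb R\mathbf 1$, which is a real polynomial that is
hyperbolic in the direction of the identity.

These functions are positively homogeneous, so convexity makes them
subadditive. For $k=m$ the function is the trace, which is additive. Thus
$\mu(a+b)$ is majorized by $\mu(a)+\mu(b)$, and so
\be
|\mu(a+b)|^2\leq|\mu(a)+\mu(b)|^2
\ee
in the Euclidean norm. Since $|\mu(a)|^2=\tr a^2$, this is the sharpened
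Cauchy-Schwarz inequality $\tr(ab)\leq\mu(a)\cdot\mu(b)$ of \cite{BGLS}.
Equivalently,
\be
|\mu(a)-\mu(b)|^2\leq\tr(a-b)^2\ .
\ee
For real $t$, the vector $\Delta=\mu(a+tb)-\mu(a)$ therefore satisfies
$|\Delta|\leq|t|\sqrt{\tr b^2}$. Computing $\tr(a+tb)^4-\tr a^4$ first
from the matrices and then from their eigenvalues, we find
\be
4t\,\tr(a^3b)=4\sum_j\mu_j(a)^3\,\Delta_j+O(t^2)\ .
\ee
By the ordinary Cauchy-Schwarz inequality, the sum on the right is at most
$|t|\sqrt{\tr a^6\,\tr b^2}$ in absolute value. Dividing by $|t|$ and
letting $t\to0$ gives (\ref{cubic}).

\begin{thebibliography}{99}
\footnotesize

\bibitem{N16} K.~Narayan, ``On $dS_4$ extremal surfaces and entanglement
entropy in some ghost CFTs,'' Phys.\ Rev.\ D {\bf 94}, 046001 (2016)
[arXiv:1602.06505].

\bibitem{JN16} D.~P.~Jatkar and K.~Narayan, ``Entangled spins and
ghost-spins,'' Nucl.\ Phys.\ B {\bf 922}, 319 (2017) [arXiv:1608.08351].

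\bibitem{JN17} D.~P.~Jatkar and K.~Narayan, ``Ghost-spin chains,
entanglement and $bc$-ghost CFTs,'' Phys.\ Rev.\ D {\bf 96}, 106015 (2017)
[arXiv:1706.06828].

\bibitem{JKN} D.~P.~Jatkar, K.~S.~Kolekar and K.~Narayan, ``$N$-level
ghost-spins and entanglement,'' arXiv:1812.07925.

\bibitem{N17} K.~Narayan, ``On extremal surfaces and de Sitter entropy,''
Phys.\ Lett.\ B {\bf 779}, 214 (2018) [arXiv:1711.01107].

\bibitem{N19} K.~Narayan, ``de Sitter entropy as entanglement,''
arXiv:1904.01223.

\bibitem{NTTTW} Y.~Nakata, T.~Takayanagi, Y.~Taki, K.~Tamaoka and Z.~Wei,
``Holographic Pseudo Entropy,'' arXiv:2005.13801.

\bibitem{GHZ} W.-z.~Guo, S.~He and Y.-X.~Zhang, ``Constructible reality
condition of pseudo entropy via pseudo-Hermiticity,'' arXiv:2209.07308.

\bibitem{GL} W.-z.~Guo and T.~Liu, ``Non-Hermitian spacetime and
generalized thermofield double formalism,'' arXiv:2406.06961.

\bibitem{Ger} M.~Gerstenhaber, ``On nilalgebras and linear varieties of
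nilpotent matrices, I,'' Amer.\ J.\ Math.\ {\bf 80}, 614 (1958).

\bibitem{dSP} C.~de Seguins Pazzis, ``Spaces of triangularizable
matrices,'' arXiv:2410.07942.

\bibitem{RdSP} B.~Rand\'e and C.~de Seguins Pazzis, ``The linear
preservers of real diagonalizable matrices,'' arXiv:1007.1983.

\bibitem{Lax} P.~D.~Lax, ``Differential equations, difference equations
and matrix theory,'' Comm.\ Pure Appl.\ Math.\ {\bf 11}, 175 (1958).

\bibitem{Gar} L.~G{\aa}rding, ``An inequality for hyperbolic
polynomials,'' J.\ Math.\ Mech.\ {\bf 8}, 957 (1959).

\bibitem{BGLS} H.~H.~Bauschke, O.~G\"uler, A.~S.~Lewis and H.~S.~Sendov,
``Hyperbolic polynomials and convex analysis,'' Canad.\ J.\ Math.\
{\bf 53}, 470 (2001).

\bibitem{Bog} J.~Bogn\'ar, {\it Indefinite Inner Product Spaces},
Springer (1974).

\bibitem{Koe} M.~Koecher, ``Imbedding of Jordan algebras into Lie
algebras. I,'' Amer.\ J.\ Math.\ {\bf 89}, 787 (1967).

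\bibitem{Jac} N.~Jacobson, {\it Lie Algebras}, Interscience (1962),
Chapter III.

\bibitem{Kna} A.~W.~Knapp, {\it Lie Groups Beyond an Introduction}, 2nd
ed., Birkh\"auser (2002), Chapter IV.

\bibitem{BBJ} C.~M.~Bender, D.~C.~Brody and H.~F.~Jones, ``Complex
extension of quantum mechanics,'' Phys.\ Rev.\ Lett.\ {\bf 89}, 270401
(2002).

\bibitem{Hol} B.~Holdom, ``Superselected ghost theory: real spectrum,''
arXiv:2608.06605.

\bibitem{LR} E.~H.~Lieb and M.~B.~Ruskai, ``Proof of the strong
subadditivity of quantum-mechanical entropy,'' J.\ Math.\ Phys.\ {\bf 14},
1938 (1973).

\bibitem{Pip} N.~Pippenger, ``The inequalities of quantum information
theory,'' IEEE Trans.\ Inform.\ Theory {\bf 49}, 773 (2003).

\bibitem{HL} F.~R.~Harvey and H.~B.~Lawson, ``G{\aa}rding's theory of
hyperbolic polynomials,'' Comm.\ Pure Appl.\ Math.\ {\bf 66}, 1102 (2013).

\end{thebibliography}
\end{document}
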